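# Nearly tight bounds for black box state characterization

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how close an untrusted source must be to an EPR pair when all that is known about it is its CHSH value, $S=2\sqrt2-\epsilon$.

First, we treat pure states of any dimension and prove the tight fidelity bound $1-\epsilon/(4\sqrt2-4)$. Earlier derivations of this bound assumed a conjecture of Gisin and Peres. Ours is unconditional.

Next, we prove that local operations extract an EPR pair with fidelity at least $1-\frac23\epsilon$ from any mixed state. This improves Kaniewski's 2016 bound for every $\epsilon>0$.

Finally, we construct a state showing that $\frac23$ cannot be replaced by any constant below $0.6613$. The smallest CHSH value that certifies a fidelity above $\frac12$, previously known to lie between $2.050$ and $2.106$, therefore lies between $2.0723$ and $2.0785$. All proofs are analytic.

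# 1 Introduction

In black box state characterization a verifier judges a source of entangled pairs by a single number, obtained from untrusted measurement devices. The problem was posed by Bardyn et al. [BLM+09] and is the subject of Chapter 5 of McKague's thesis [McK10]. That chapter leaves a conditional bound for pure states and a loose bound for mixed states. We settle the first case and come within $0.004$ of the optimal fidelity in the second.

## 1.1 Reference experiment

Alice and Bob share a state $\rho$ of finite but arbitrary dimension. Each has two *observables*, meaning Hermitian operators that square to $I$. The CHSH operator [CHSH69] is
$$W=A_0\otimes(B_0+B_1)+A_1\otimes(B_0-B_1).$$
We write $S_{max}(\rho)$ for the maximum of $\mathrm{Tr}(W\rho)$ over all observables. General two-outcome measurements are mixtures of observables, so they give nothing larger.

The reference experiment uses $|\phi_+\rangle=(|00\rangle+|11\rangle)/\sqrt2$, with $X,Z$ for Alice and $(X\pm Z)/\sqrt2$ for Bob. It attains the quantum maximum $2\sqrt2$.

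We use Jordan's lemma [Jor75] twice. It says that two observables on a finite dimensional space are simultaneously block diagonal, with blocks of size at most 2.

## 1.2 Measures of quality

Both of our measures come from [BLM+09, McK10]. The first, now often called extractability, is
$$F_{LO}(\rho)=\max_{\Phi_A,\Phi_B}\langle\phi_+|(\Phi_A\otimes\Phi_B)(\rho)|\phi_+\rangle ,$$
where $\Phi_A,\Phi_B$ are channels with qubit outputs. It is convex in $\rho$. It is at least $\frac12$, because the parties can output $|00\rangle$.

The second is the Mayers–Yao fidelity $F_{MY}$. For a pure state this is the largest squared overlap with a state locally equivalent to $|junk\rangle\otimes|\phi_+\rangle$.

**Lemma 1.1** ([BLM+09], Appendices A and B). *If $|\psi\rangle$ has Schmidt coefficients $\lambda_1\ge\lambda_2\ge\cdots$, padded with zeros, then*
$$F_{MY}(|\psi\rangle)=F_{LO}(|\psi\rangle)=\frac12\sum_{j\ \mathrm{odd}}(\lambda_j+\lambda_{j+1})^2=1-\frac12\sum_{j\ \mathrm{odd}}(\lambda_j-\lambda_{j+1})^2 .$$

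Two numbers summarize the mixed state problem. The *threshold* $S^*$ is the supremum of $S_{max}(\rho)$ over states with $F_{LO}(\rho)=\frac12$. The *robustness constant* $C^*$ is the least $C$ such that $F_{LO}(\rho)\ge1-C\,(2\sqrt2-S_{max}(\rho))$ for all $\rho$.

## 1.3 Literature review

For pure states, [BLM+09, McK10] derive the inequality in Theorem 2.1 below from the conjecture that the measurements of Gisin and Peres [GP92] are optimal. Liang and Doherty [LD06] supported that conjecture numerically. We know of no proof of it, and of no earlier unconditional proof of the inequality.

For mixed states, [BLM+09, McK10] give $C^*\le1/(2\sqrt2-2)$. Further robust bounds were obtained by McKague, Yang and Scarani [MYS12] and by Bancal et al. [BNS+15]. Kaniewski [Kan16] then used operator inequalities and dephasing channels to prove
$$C^*\le\frac{4+5\sqrt2}{16},\qquad S^*\le\frac{16+14\sqrt2}{17}.$$
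To our knowledge this is still the best bound that uses the CHSH value alone, and it is the one applied in recent work such as [SH26]. Valcarce, Zivy, Sangouard and Sekatski [VZSS20] do better for unbalanced correlations by using a second statistic.

In the other direction, Coopmans, Kaniewski and Schaffner [CKS19] found a state with $F_{LO}=\frac12$ and CHSH value about $2.0014$. Valcarce et al. [VSO+20] raised this to about $2.05$ with a computer assisted proof. Mixing their state with an EPR pair gives $C^*\ge0.642$.

## 1.4 Contributions

Section 2 proves the tight bound for pure states with no conjecture. Section 3 gives better extraction channels for mixed states, and Section 4 gives a better counterexample. The table shows where the mixed state problem stands.

| | Robustness constant | Threshold |
|---|---|---|
| [BLM+09, McK10] | $C^*\le1.208$ | $S^*\le2.415$ |
| [Kan16, VSO+20] | $0.642\le C^*\le0.692$ | $2.050\le S^*\le2.106$ |
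| This paper | $0.6613\le C^*\le2/3$ | $2.0723\le S^*\le2.0785$ |

# 2 Bound for $F_{MY}$ on pure states

## 2.1 Main result

**Theorem 2.1.** *Every bipartite pure state satisfies*
$$F_{MY}(|\psi\rangle)\ge1-\frac{2\sqrt2-S_{max}(|\psi\rangle)}{4(\sqrt2-1)} .$$
*The bound cannot be improved at any CHSH value in $[2,2\sqrt2]$.*

We write $|\psi\rangle$ as a positive combination of nested maximally entangled vectors. Each vector of odd rank falls short of the quantum maximum by a fixed amount, and the cross terms cannot make up the loss. A related slicing of the reduced density matrix, going back to Connes, is used for non-local games in [Vid22].

## 2.2 Technical lemmas

Extend the Schmidt vectors to local bases, so that $|\psi\rangle=\sum_i\lambda_i|ii\rangle$. Fix any observables and define
$$|\omega_j\rangle=\sum_{i\le j}|ii\rangle,\qquad E=2\sqrt2\,I-W .$$

**Lemma 2.2.** *For all $j,k$ we have $\mathrm{Re}\,\langle\omega_j|E|\omega_k\rangle\ge0$.*

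*Proof.* Since $E$ is Hermitian we may take $j\le k$. Then $\langle\omega_j|\omega_k\rangle=j$ and
$$\langle\omega_j|W|\omega_k\rangle=\sum_{i\le j}\ \sum_{m\le k}\Big[(A_0)_{im}(B_0+B_1)_{im}+(A_1)_{im}(B_0-B_1)_{im}\Big].$$
By the Cauchy–Schwarz inequality, each inner sum has absolute value at most
$$\sqrt{\langle i|A_0^2+A_1^2|i\rangle}\ \sqrt{\langle i|(B_0+B_1)^2+(B_0-B_1)^2|i\rangle}=2\sqrt2 .$$
There are $j$ such sums. ∎

The next lemma is the known fact that the Gisin–Peres value is optimal for a maximally entangled state of odd rank. We include a proof for completeness.

**Lemma 2.3.** *If $j$ is odd then $\langle\omega_j|E|\omega_j\rangle\ge2\sqrt2-2$.*

*Proof.* Let a tilde denote the top left $j\times j$ corner of a matrix. The corner of an observable is a Hermitian contraction, and $\langle\omega_j|A\otimes B|\omega_j\rangle=\mathrm{Tr}(\tilde A^T\tilde B)$. Hence
$$\langle\omega_j|W|\omega_j\rangle\le\|\tilde B_0+\tilde B_1\|_1+\|\tilde B_0-\tilde B_1\|_1 .$$
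The right side is convex, so it suffices to bound it when $\tilde B_0,\tilde B_1$ are observables on $\mathbb C^j$. Apply Jordan's lemma to them.

A block of size 1 contributes 2. A block of size 2 contributes four singular values whose squares sum to 8, and so contributes at most $4\sqrt2$. Since $j$ is odd there is a block of size 1. The total is therefore at most $2\sqrt2(j-1)+2$. ∎

## 2.3 Proof of Theorem 2.1

**Lower bound.** Put $\delta_j=\lambda_j-\lambda_{j+1}\ge0$, so that $|\psi\rangle=\sum_j\delta_j|\omega_j\rangle$. For optimal observables, Lemmas 2.2, 2.3 and 1.1 give
$$2\sqrt2-S_{max}=\sum_{j,k}\delta_j\delta_k\,\mathrm{Re}\,\langle\omega_j|E|\omega_k\rangle\ \ge\ (2\sqrt2-2)\sum_{j\ \mathrm{odd}}\delta_j^2=4(\sqrt2-1)(1-F_{MY}).$$

**Tightness.** As noted in [BLM+09], one lets the dimension grow. For $0\le p\le1$ take
$$\sqrt p\,|00\rangle+\sqrt{\frac{1-p}{2n}}\ \sum_{i=1}^{2n}|ii\rangle .$$
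Let every observable equal $+1$ on $|0\rangle$, and use the reference measurements on each of the $n$ remaining pairs of basis vectors. The CHSH value is $2\sqrt2-(2\sqrt2-2)p$. By Lemma 1.1, $F_{MY}\to1-p/2$ as $n\to\infty$, which matches the bound. ∎

# 3 Bound for $F_{LO}$

## 3.1 Main result

**Theorem 3.1.** *Every bipartite state satisfies*
$$F_{LO}(\rho)\ge1-\tfrac23\big(2\sqrt2-S_{max}(\rho)\big).$$
*In particular $S^*\le2\sqrt2-\frac34<2.0785$.*

## 3.2 Proof overview

The framework is that of [Kan16]. Each party applies a qubit channel chosen according to their own Jordan block, and we prove one operator inequality for all pairs of blocks. What we change is the channels.

Dephasing performs worst when both parties have commuting observables, as explained in [VZSS20]. In that case the two output Bloch vectors are $45^\circ$ apart in the $X,Z$ plane. We also displace both outputs along the $Y$ axis. The parties can agree on this direction without knowing each other's block, so the displacement adds correlation where dephasing lacks it.

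## 3.3 Reduction to qubits

Take optimal observables and apply Jordan's lemma on each side. Complete each block of size 1 with an unused dimension on which both observables take the opposite sign. In a suitable basis each block is
$$A_{0,1}=\cos a\,X\pm\sin a\,Z,\qquad B_{0,1}=\cos b\,X\pm\sin b\,Z,\qquad a,b\in[0,\tfrac\pi2].$$
From here on we omit $\otimes$ between Pauli operators. On a pair of blocks,
$$W=2(\cos a\cos b\,XX+\cos a\sin b\,XZ+\sin a\cos b\,ZX-\sin a\sin b\,ZZ).$$

Each party first measures which block they hold, which leaves the CHSH value unchanged. As the target we use the maximally entangled state
$$\Omega=\tfrac14\Big(I+\tfrac1{\sqrt2}(XX+XZ+ZX-ZZ)+YY\Big).$$
A fixed unitary on Bob's output turns $\Omega$ into $|\phi_+\rangle\langle\phi_+|$.

## 3.4 Construction of the local operations

For $x,z\in[-1,1]$ put
$$y=xz,\qquad t=\sqrt{(1-x^2)(1-z^2)} .$$
Let $\Lambda^\pm$ act on Bloch vectors by
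$$(v_X,v_Y,v_Z)\mapsto(x\,v_X,\ y\,v_Y\pm t,\ z\,v_Z).$$
These maps belong to the trigonometric family of channels of Ruskai, Szarek and Werner [RSW02]. With $x=\cos u$, $z=\cos v$ and $\sin u\sin v=\pm t$, the Kraus operators are
$$\cos\tfrac u2\cos\tfrac v2\,I+\sin\tfrac u2\sin\tfrac v2\,Y,\qquad \cos\tfrac u2\sin\tfrac v2\,X-i\sin\tfrac u2\cos\tfrac v2\,Z .$$

We fix the exact constants
$$c=0.842,\qquad k=\tfrac32c=1.263,\qquad s=1-c^2=0.291036 .$$
For $|a|\le\pi/4$ write $\sigma=\sin2a$ and choose
$$\begin{aligned}
&x=c, && z=k\sigma &&\text{if } |\sigma|\le\tfrac23,\\
&x=\sqrt{1-3s(1-|\sigma|)}, && z=x\,\mathrm{sgn}\,\sigma &&\text{if } |\sigma|\ge\tfrac23 .
\end{aligned}\tag{1}$$
The two lines agree at $|\sigma|=\frac23$. Negative angles are included only to shorten the analysis. For $\pi/4<a\le\pi/2$, take the values for $\pi/2-a$ and exchange $x$ with $z$.

Bob uses the same rule with $b$. Primes will always mark his quantities.

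Both parties use the same sign in $\Lambda^\pm$, in all blocks. Averaged over that sign, the output fidelity on a pair of blocks is the expectation of
$$K=\tfrac14\Big((1+tt')I+\tfrac1{\sqrt2}(xx'XX+xz'XZ+zx'ZX-zz'ZZ)+yy'\,YY\Big).$$
We will show that for all $a$ and $b$,
$$K\ge I-\tfrac23(2\sqrt2\,I-W).\tag{2}$$
Summing (2) over blocks gives the bound of Theorem 3.1 for the average of the two signs. One of the two signs does at least as well as the average, so the theorem follows without shared randomness.

## 3.5 Reduction to a scalar inequality

Let $\ell=\frac{16}3$ and $\mu=\sqrt2\,\ell-3\approx4.542472$. Both sides of (2) commute with $YY$.

Where $YY=1$ we have $ZZ=-XX$ and $ZX=XZ$. Four times the difference of the two sides of (2) is then $R\,I-P\,XX-Q\,XZ$, with
$$R=\mu+tt'+yy',\qquad P=\ell\cos(a-b)-\frac{xx'+zz'}{\sqrt2},\qquad Q=\ell\sin(a+b)-\frac{xz'+zx'}{\sqrt2}.$$
The operators $XX$ and $XZ$ anti-commute, and $R>0$. So (2) holds on this eigenspace exactly when
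$$\Delta:=R^2-P^2-Q^2\ge0 .$$

Where $YY=-1$ we get the same condition with $(a,z)$ replaced by $(-a,-z)$. In either eigenspace, replacing $a$ by $\pi/2-a$ and exchanging $x$ with $z$ only exchanges $P$ and $Q$ up to sign. The same is true for Bob. Inequality (2) therefore follows from the next lemma.

**Lemma 3.2.** *With the choice (1), $\Delta(\sigma,\sigma')\ge0$ for all $\sigma,\sigma'\in[-1,1]$.*

We will also use a second expression for $\Delta$. Put
$$p=x+z,\qquad q=x-z,\qquad g=p\sqrt{1+\sigma},\qquad h=q\sqrt{1-\sigma}.$$
Since $\cos a\pm\sin a=\sqrt{1\pm\sigma}$,
$$P+Q=\ell\sqrt{(1+\sigma)(1+\sigma')}-\frac{pp'}{\sqrt2},\qquad P-Q=\ell\sqrt{(1-\sigma)(1-\sigma')}-\frac{qq'}{\sqrt2}.$$
Therefore
$$\Delta=R^2-\ell^2(1+\sigma\sigma')+\frac{\ell}{\sqrt2}(gg'+hh')-\frac14\big(p^2p'^2+q^2q'^2\big).\tag{3}$$

## 3.6 Proof of Lemma 3.2

The function $\Delta$ is unchanged if we exchange its arguments or negate both of them. Steps 1–3 treat three line segments. Steps 4 and 5 extend from these segments by bounding second derivatives, and Step 6 covers what remains. Numbers following $\approx$ are rounded, and every comparison has a margin larger than the rounding.

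**Step 1: $\sigma=1$ and $|\sigma'|\le\frac23$.**

Here $R=\mu+ck\sigma'$ and $P^2+Q^2=M^2$, where $M=\ell\sqrt{1+\sigma'}-c-k\sigma'>0$. With $L=(1+c)k=2.326446$,
$$R-M=L\Big(\sqrt{1+\sigma'}-\frac{\ell}{2L}\Big)^2+\Big(\mu+c-L-\frac{\ell^2}{4L}\Big).$$
The last bracket is $\approx0.0014$, so $\Delta>0$.

We need slightly more when $\sigma'\le0.1$. Since $\ell/2L\approx1.14624$ and $\sqrt{1.1}\approx1.04881$, we then have $R-M>0.023$. Also $R+M>\mu-c^2>3.8$. Hence
$$\Delta(1,\sigma')>0.087>s^2\qquad\text{for }-\tfrac23\le\sigma'\le0.1 .\tag{4}$$

**Step 2: $\sigma=\frac23$ and $|\sigma'|\le\frac23$.**

Write $\sigma'=2r/3$ with $|r|\le1$, and let $J=\ell c^2\sqrt{10/3}\approx6.903388$. Equation (3) becomes
$$\Delta=\Big(\mu+s^{3/2}\sqrt{1-c^2r^2}+c^4r\Big)^2-\ell^2\Big(1+\frac{4r}9\Big)+J(1+r)\sqrt{1+\frac{2r}3}-c^4(1+r)^2 .$$
Concavity in $r^2$ gives $\sqrt{1-c^2r^2}\ge1-(1-\sqrt s)r^2$. Since $\sqrt{1+\sigma'}\ge\frac12$, we also have
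$$\sqrt{1+\sigma'}=1+\frac{\sigma'}2-\frac{\sigma'^2}{2(1+\sqrt{1+\sigma'})^2}\ \ge\ 1+\frac r3-\frac{r^2}{10}.$$
Put $m_0=\mu+s^{3/2}\approx4.699480$ and $m_1=s^{3/2}-s^2\approx0.072305$. The first term of $\Delta$ is at least $(m_0+c^4r)^2-2m_1r^2(m_0+c^4r)$. Thus $\Delta\ge d_0+d_1r+d_2r^2-d_3r^3$, where
$$\begin{aligned}
d_0&=m_0^2-\ell^2+J-c^4&&\approx0.0414,\\
d_1&=2m_0c^4-\tfrac49\ell^2+\tfrac43J-2c^4&&\approx0.2815,\\
d_2&=c^8-2m_0m_1+\tfrac7{30}J-c^4&&\approx0.6812,\\
d_3&=2m_1c^4+\tfrac1{10}J&&\approx0.7630 .
\end{aligned}$$
For $0\le r\le1$ this cubic is positive because $d_1+d_2>d_3$. For $r\le0$ its last term is non-negative, and the remaining quadratic is positive because $d_1^2<0.08<0.11<4d_0d_2$.

**Step 3: $\sigma'=-\sigma$ and $|\sigma|\le\frac23$.**

Let $V=\cos2a$, so that $z^2=k^2(1-V^2)$. Then
$$Q=0,\qquad R=\mu+s-z^2,\qquad P=\ell V-\frac{c^2-z^2}{\sqrt2}>0 .$$
It follows that $R-P=N_2V^2-\ell V+N_0$, with
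$$N_2=\Big(1+\frac1{\sqrt2}\Big)k^2\approx2.72312,\qquad N_0=\mu+s+\frac{c^2}{\sqrt2}-N_2\approx2.61170 .$$
This quadratic is positive because $N_0N_2>7.1119>64/9=\ell^2/4$.

**Step 4: $|\sigma|,|\sigma'|\le\frac23$.**

Fix $a-b$, and put $V=\cos(a-b)$ and $U=\sin(a+b)$. Then $z+z'=2kUV$. As our variable we use
$$w=zz'=k^2(U^2+V^2-1).$$
It increases with $|a+b|$. Its smallest value occurs on the segment of Step 3. Its largest occurs on the boundary of the square, which Step 2 covers by symmetry. It is therefore enough to show that $\Delta$ is concave in $w$.

We have $P=\ell V-(c^2+w)/\sqrt2$, and $Q^2=U^2(\ell-\sqrt2ckV)^2$ is affine in $w$. Also $R=\mu+c^2w+sD$, where $D>0$ is given by
$$D^2=(1-z^2)(1-z'^2)=\xi^2-4(k^2-1)V^2(1-V^2),\qquad \xi=2V^2-1-w .$$
Now
$$\xi=\cos2a\cos2b-(k^2-1)\sigma\sigma'\ge\tfrac59-\tfrac49(k^2-1)>0,$$
and so $\xi\ge D$. With dots for derivatives in $w$, this gives
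$$\dot D=-\xi/D\le-1,\qquad \ddot D=(D^2-\xi^2)/D^3\le0 .$$
Consequently
$$\ddot\Delta=2c^4+2s^2-1+4sc^2\dot D+2s(\mu+c^2w)\ddot D\ \le\ 2(c^2-s)^2-1<0 .$$

**Step 5: $\sigma\ge\frac23$ and $|\sigma'|\le\frac23$.**

Write $\sigma=1-\tau/3$ with $0\le\tau\le1$. Then
$$t=s\tau,\qquad y=1-s\tau,\qquad p^2=4y,\qquad q=h=0,\qquad g=2\sqrt{(1-s\tau)(2-\tau/3)} .$$
Steps 1 and 2 cover $\tau=0$ and $\tau=1$. With dots now denoting derivatives in $\tau$, we have $\ddot g=-4(2s-\frac13)^2/g^3$. Since $g\le2\sqrt2$ and $g'\ge0$, equation (3) gives
$$\tfrac12\ddot\Delta=s^2(t'-y')^2+\frac{\ell}{2\sqrt2}\,g'\,\ddot g\ \le\ s^2(t'-y')^2-0.02\,g' .$$

Suppose $\sigma'\ge0.1$. Then $g'>1$, $t'\in[0.29,0.54]$ and $y'\in[0.10,0.71]$. So $s^2(t'-y')^2\le(0.44s)^2<0.017$. Hence $\Delta$ is concave in $\tau$, and it is non-negative because it is so at both ends.

Suppose instead $\sigma'\le0.1$. The Cauchy–Schwarz inequality gives $t'+|y'|\le1$, so $\frac12\ddot\Delta\le s^2$. Using (4) and Step 2,
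$$\Delta(\sigma,\sigma')\ge(1-\tau)\Delta(1,\sigma')+\tau\,\Delta(\tfrac23,\sigma')-s^2\tau(1-\tau)\ge0 .$$

**Step 6: $\sigma\ge\frac23$ and $|\sigma'|\ge\frac23$.**

Write $\sigma=1-\tau/3$ and $|\sigma'|=1-\tau'/3$, and let $n=\tau+\tau'$.

First let $\sigma'>0$. Then $R=\mu+1-sn+2s^2\tau\tau'$, so
$$R^2\ge(\mu+1)^2+2(\mu+1)(2s^2\tau\tau'-sn).$$
Since $g$ is concave, $g\ge2\sqrt2(1-\gamma\tau)$ with $\gamma=1-c\sqrt{5/6}\approx0.231363$, and likewise for $g'$. Substitute these bounds into (3). The constant term $(\mu+1)^2-2\ell^2+4\sqrt2\ell-4$ is exactly zero, which leaves
$$\Delta\ge\Big(\frac{\ell^2}3-2(\mu-1)s-4\sqrt2\,\ell\gamma\Big)n+\Big(4\mu s^2+4\sqrt2\,\ell\gamma^2-\frac{\ell^2}9\Big)\tau\tau' .$$
The two coefficients are $\approx0.4393$ and $\approx-0.0065$. Since $\tau\tau'\le n$, we get $\Delta\ge0$.

Now let $\sigma'<0$. Then $q=p'=0$, and (3) becomes
$$\Delta=(\mu-1+sn)^2-\ell^2(1-|\sigma\sigma'|),\qquad 1-|\sigma\sigma'|\le\min\{n/3,\ 5/9\}.$$
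If $n\ge\frac32$, the first term exceeds $15.83$, while $5\ell^2/9<15.81$. If $n\le\frac32$, then $\Delta\ge(\mu-1+sn)^2-\ell^2n/3$. This expression decreases on $[0,\frac32]$ and exceeds $1.6$ at $n=\frac32$.

By the symmetries of $\Delta$, Steps 4–6 cover all of $[-1,1]^2$. This proves Lemma 3.2, and with it Theorem 3.1. ∎

# 4 A conspiracy against local extraction

## 4.1 Main result

Let $\kappa=1-1/\sqrt2$, and let $\eta$ be the positive root of $\kappa\eta^2+\eta=1$. Explicitly,
$$\eta=\frac{2}{1+\sqrt{5-2\sqrt2}}\approx0.808530 .$$
Define
$$\nu=\frac{1-\eta}{3-\eta}\approx0.087371,\qquad S_0=2+(2\sqrt2-2)\nu\approx2.07238 .$$

**Theorem 4.1.** *There is a state $\rho_0$ on $\mathbb C^6\otimes\mathbb C^6$ with $S_{max}(\rho_0)\ge S_0$ and $F_{LO}(\rho_0)=\frac12$. Moreover, for each $S\in[S_0,2\sqrt2]$ there is a state $\rho$ with $S_{max}(\rho)\ge S$ and*
$$F_{LO}(\rho)\le1-C_0(2\sqrt2-S),\qquad C_0=\frac{3-\eta}{8(\sqrt2-1)}\approx0.661335 .$$

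As in [CKS19, VSO+20], we hide an EPR pair among separable states of CHSH value 2. As in [VSO+20], we describe the channels by Bloch vectors. The new feature is an eightfold symmetry of the separable part. It constrains the channels more strongly and lets us optimize over them by hand. The notation below is independent of Section 3.

## 4.2 State and measurements

For $j\in\mathbb Z_8$ let $n_j$ be the unit vector in the $X,Z$ plane at angle $j\pi/4$ from the $X$ axis. Each party's space is the direct sum of a qubit and four *flags* $|j\rangle$. Alice owns the odd flags and Bob owns the even flags. With $j$ uniformly random, define two separable states:

- In $\tau_1$, the owner of flag $j$ holds that flag, and the other party holds the qubit state with Bloch vector $n_j$.
- In $\tau_2$, flags $j$ and $j+1$ are held by their owners.

With $|\phi_+\rangle$ placed on the two qubits, our state is
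$$\rho_0=\nu\,|\phi_+\rangle\langle\phi_+|+w\,\tau_1+u\,\tau_2,$$
where
$$u=\frac{1-\nu}{1+2\kappa\eta}\approx0.6193,\qquad w=2\kappa\eta u\approx0.2933 .$$

Let the observable $O_i$ belong to Alice for even $i$ and to Bob for odd $i$. It measures the qubit along $n_i$, and it takes the value $\mathrm{sgn}(n_i\cdot n_j)$ on flag $j$. Choose $A_0=O_0$, $A_1=O_2$, $B_0=O_1$ and $B_1=O_{-1}$. Since $O_{i+4}=-O_i$,
$$W=\frac12\sum_{i\in\mathbb Z_8}O_iO_{i+1}.$$

When one party holds flag $j$, this operator reduces to $2O_j$ on the other side. The observable $O_j$ equals $+1$ on the qubit state $n_j$ and on the flags $j\pm1$. So $\tau_1$ and $\tau_2$ both have CHSH value 2, and $\rho_0$ has CHSH value $S_0$.

## 4.3 Technical lemma

For a qubit channel with Bloch action $v\mapsto Mv+\mathbf t$, define
$$t=|\mathbf t|,\qquad m=\sqrt{\tfrac12\big(|M\hat x|^2+|M\hat z|^2\big)},\qquad y=|M\hat y| .$$

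**Lemma 4.2.** *Every qubit channel satisfies $t^2+m^2\le1$ and $t^2+2m^2+y^2\le1+2(1-t)^2$.*

*Proof.* For the first inequality, average $|Mv+\mathbf t|^2\le1$ over $v=\pm\hat x,\pm\hat z$.

For the second, let $\Gamma$ be the result of applying the channel to half of $|\phi_+\rangle$. Then $4\,\mathrm{Tr}\,\Gamma^2=1+t^2+2m^2+y^2$. We bound the largest eigenvalue $\xi$ of $\Gamma$, recovering a special case of Bravyi's inequalities [Bra04].

Write $\Gamma=\xi|\chi\rangle\langle\chi|+(1-\xi)\Gamma_1$, where $\Gamma_1$ is a state. The two marginals of $|\chi\rangle$ have Bloch vectors of the same length $l$. One marginal of $\Gamma$ is maximally mixed, so $\xi l\le1-\xi$. The other marginal gives $t\le\xi l+1-\xi\le2(1-\xi)$.

Thus $\xi\le1-t/2$, and the spectrum of $\Gamma$ is majorized by $(1-t/2,\,t/2,\,0,\,0)$. It follows that $4\,\mathrm{Tr}\,\Gamma^2\le2+2(1-t)^2$. ∎

## 4.4 Proof of Theorem 4.1

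Fix any two local channels with qubit outputs. The output fidelity is $(1+T)/4$, where $T$ is the expectation of $XX-YY+ZZ$. We must show that $T\le1$ for the input $\rho_0$.

Reverse the $Y$ component of all of Bob's output Bloch vectors. This changes no lengths, and on product states it makes $T$ the ordinary dot product of the two Bloch vectors.

**Parameters of the channels.** Restricting a party's channel to their qubit gives $M$, $\mathbf t$ and the numbers $t,m,y$ of Lemma 4.2.

Let $r_j$ be the output Bloch vector for flag $j$. On one party's four flags, an orthogonal basis of functions is formed by the constant function, the two coordinates of $n_j$, and a sign $\varepsilon_j$ with $\varepsilon_{j+2}=-\varepsilon_j$. So we can write
$$r_j=\bar r+Nn_j+\varepsilon_j\tilde r ,$$
with $N$ a $3\times2$ matrix. Put $p=|\bar r|$ and $q=\sqrt{\mathrm{Tr}(N^TN)/2}$. The average of $n_jn_j^T$ is half the identity on the plane, so averaging $|r_j|^2\le1$ gives $p^2+q^2\le1$.

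**The three components.** For the EPR pair,
$$T=\mathbf t_A\cdot\mathbf t_B+M_A\hat x\cdot M_B\hat x-M_A\hat y\cdot M_B\hat y+M_A\hat z\cdot M_B\hat z\ \le\ t_At_B+2m_Am_B+y_Ay_B .$$

For $\tau_1$, the average of $r_j\cdot(M_Bn_j+\mathbf t_B)$ over odd $j$ is at most $p_At_B+q_Am_B$, by orthogonality and Cauchy–Schwarz. The even flags are symmetric, so
$$T\le\tfrac12(p_At_B+q_Am_B+t_Ap_B+m_Aq_B).$$

For $\tau_2$, note that $\frac12(r_{j-1}+r_{j+1})=\bar r_B+N_Bn_j/\sqrt2$ when $j$ is odd. Taking the dot product with $r_j$ and averaging gives
$$T\le p_Ap_B+q_Aq_B/\sqrt2 .$$

**Reduction to one party.** The weighted sum of these three bounds is a symmetric bilinear form in the two parties' vectors $(t,p,m,q,y)$. Its matrix is
$$\begin{pmatrix}\nu&w/2\\ w/2&u\end{pmatrix}\oplus\begin{pmatrix}2\nu&w/2\\ w/2&u/\sqrt2\end{pmatrix}\oplus(\nu).$$
This is positive definite, because $w^2/4<0.022$ and $\nu u>0.054$. By Cauchy–Schwarz it suffices to prove, for each party separately, that
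$$G:=\nu(t^2+2m^2+y^2)+w(tp+mq)+u\big(p^2+q^2/\sqrt2\big)\le1 .$$

**Optimization.** Write $t=\cos\alpha$ and $p=\cos\beta$ with $\alpha,\beta\in[0,\pi/2]$. Then $m\le\sin\alpha$ and $q\le\sin\beta$. Using Lemma 4.2 and $\nu+w+u=1$,
$$G-1\le2\nu(1-\cos\alpha)^2-H(\alpha,\beta),\qquad H(\alpha,\beta)=2w\sin^2\frac{\alpha-\beta}2+\kappa u\sin^2\beta .$$

At $\alpha=\pi/2$ we have $H=w(1-\sin\beta)+\kappa u\sin^2\beta$. This is smallest at $\sin\beta=w/(2\kappa u)=\eta$. Since $\kappa\eta^2=1-\eta$,
$$H(\pi/2,\beta)\ge(w+u)(1-\eta)=2\nu .$$

The case $\alpha=0$ is immediate, so let $\alpha>0$ and put $\theta=2\alpha/\pi\le1$. We may assume $\beta\le\alpha$, since otherwise lowering $\beta$ to $\alpha$ decreases $H$. By concavity, $\sin\theta\varphi\ge\theta\sin\varphi$ for $\varphi\in[0,\pi/2]$, and $1-\cos\alpha\le\theta$. Therefore
$$H(\alpha,\beta)\ge\theta^2H(\pi/2,\beta/\theta)\ge2\nu\theta^2\ge2\nu(1-\cos\alpha)^2 .$$
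So $G\le1$, and $F_{LO}(\rho_0)=\frac12$.

**Larger CHSH values.** Mix $\rho_0$, with weight $\zeta$, into the EPR pair on the two qubits. With the same measurements the CHSH value is $S=2\sqrt2-\zeta(2\sqrt2-S_0)$. Convexity gives $F_{LO}\le1-\zeta/2$. Since $2\sqrt2-S_0=1/(2C_0)$, this is the stated bound. ∎

# 5 Concluding remarks

For pure sources the best fidelity that the CHSH value can certify is now known exactly. For general sources, Theorems 3.1 and 4.1 show that a CHSH value $2\sqrt2-\epsilon\ge2$ certifies a fidelity between
$$\max\{\tfrac12,\ 1-\tfrac23\epsilon\}\qquad\text{and}\qquad\max\{\tfrac12,\ 1-C_0\epsilon\}.$$
These two curves differ by at most $0.004$, compared with about $0.036$ for the earlier bounds. They do not coincide, and we do not claim that either is optimal.

**Future work.** *Determine $C^*$ and $S^*$ exactly.*

Theorem 2.1 removes the need for the Gisin–Peres conjecture in state characterization, but it does not prove the conjecture itself.

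**Future work.** *Strengthen Lemmas 2.2 and 2.3 enough to give $S_{max}$ for every pure state.*
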